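# Efficient inference of parental origin effects under the Mendelian law alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parental origin effects are often studied with case-control mother-child pairs, but the origin of the child's allele is hidden when both members of a pair are heterozygous. Existing methods either discard such pairs or rely on a model for the genetic composition of the population. We show that neither is necessary. For any number of unphased markers, the Mendelian law for a heterozygous mother has exactly one observable consequence: the heterozygosity of the child is a fair coin, independent of an explicit summary of the two genotype vectors. From this we obtain in closed form the semiparametric efficiency bound for a logistic model with covariates, when the distribution of parental haplotypes and covariates is arbitrary. We construct an estimator that attains the bound at every such distribution. It uses the markers only through a predictor of the paternal allele. Any predictor gives valid confidence intervals, uniformly in the number of markers, and any consistent predictor gives full efficiency, however slowly it converges. The same reduction yields exact one-parent transmission tests. When father-child pairs are also available, it yields finite-sample confidence sets for the parental origin effect under unmeasured confounding.

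Running title: Parental origin effects under the Mendelian law

## 1 Introduction

A gene shows a parental origin effect when the risk carried by an allele depends on which parent transmitted it. Such effects underlie several congenital syndromes and contribute to common diseases (Falls et al., 1999; Kong et al., 2009). Fathers are often unavailable in studies of pregnancy and early life, so many studies genotype only case and control children and their mothers. The origin of the child's allele at a single nucleotide polymorphism (SNP) is then hidden whenever mother and child are both heterozygous. We call such pairs *ambiguous*.

One line of work handles ambiguous pairs by modelling the population (Ainsworth et al., 2011). Lin et al. (2013) brought in linked SNPs under random mating and Hardy-Weinberg equilibrium for haplotypes. Zhang et al. (2021) and Tian et al. (2022) added covariates. The latter authors also assume that covariates are independent of haplotypes given the mother's target genotype, and they advise using four adjacent SNPs, partly for computational reasons.

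A second line of work avoids population assumptions. Shi et al. (2008) used the Mendelian constraint at one SNP, in a model without parental origin effects. Yang and Lin (2013) obtained a partial likelihood free of mating frequencies by discarding ambiguous pairs. For family-based association, Rabinowitz (2002), Whittemore (2004) and Allen et al. (2005) constructed estimating functions that are unbiased for every parental distribution and optimal under a working one. These are the closest precursors of our approach. They are obtained by projection over the possible parental configurations, whose number grows exponentially with the number of SNPs. The exact tests of Bates et al. (2020) allow many SNPs and a missing parent, but take the phase as known.

In this paper, we solve the mother-child problem for any number of unphased SNPs, assuming nothing about the population except the Mendelian law. Theorem 1 determines the observable content of that law. Our main result, Theorem 2, gives the efficiency bound and an estimator that attains it at every distribution. Theorem 3 gives exact inference under unmeasured confounding, and Theorem 4 shows when adjacent SNPs are as good as knowing the parental origin. To our knowledge, no earlier method for this design is both efficient and free of population assumptions.

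## 2 Method

### 2.1 Model and notation

Let $Y$ be the disease status and $X$ a vector of covariates. Let $G^m$ and $G^c$ be the allele counts of mother and child at SNPs $j=0,\dots,K$, where $K$ may be infinite. SNP $0$ is the target, and we write $g^m=G^m_0$ and $g^c=G^c_0$. Let $T,N,P\in\{0,1\}^{K+1}$ be the transmitted maternal haplotype, the non-transmitted maternal haplotype, and the haplotype received from the father. Thus $G^m=T+N$ and $G^c=T+P$.

Our only assumption on the population distribution $Q$ of $(X,T,N,P)$ is that

$$(X,T,N,P)\ \text{ and }\ (X,N,T,P)\ \text{ have the same distribution.}\tag{1}$$

For tightly linked SNPs, (1) is exactly the Mendelian law. It remains true under recombination, because complementary gametes are equally likely. It allows inbreeding, assortative mating, and any dependence between parental haplotypes and covariates.

The penetrance is

$$\mathrm{pr}(Y=1\mid X,T,N,P)=r=\mathrm{expit}(\beta^\top d),\qquad d=d(g^m,T_0,P_0,X)\in\mathbb R^q,\tag{2}$$

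where $d$ is a known function with first entry $1$. The leading example, to which interactions may be added, is

$$\beta^\top d=\beta_0+\beta_{g^m}g^m+\beta_{g^c}g^c+\beta_{im}(T_0-P_0)+\beta_X^\top X,\tag{3}$$

and $\beta_{im}$ is the parental origin effect. As in Tian et al. (2022), the prevalence $f$ is known. Let $\mathcal M$ be the set of all $(\beta,Q)$ satisfying (1), (2) and $\mathrm{pr}(Y=1)=f$.

We observe $(Y,X,G^m,G^c)$ for independent samples of $n_1=a_1n$ case families and $n_0=a_0n$ control families. Put $c_1=a_1/f$ and $c_0=a_0/(1-f)$. We write $E$ for the population mean, $\hat E$ for the sample mean, and

$$E^*\chi=a_1E(\chi\mid Y=1)+a_0E(\chi\mid Y=0)=E(c_Y\chi).$$

Also, $\chi^\circ=\chi-E(\chi\mid Y)$, $\chi^{\otimes2}=\chi\chi^\top$, and $\oplus$ is addition modulo 2. Symmetric matrices are compared in the positive semidefinite order.

### 2.2 A reduction of the observed data

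For a family with $g^m=1$, define

$$S=1(g^c=1),\qquad D_j=\begin{cases}G^c_j-G^m_j/2,& G^m_j\ne1,\\ (G^c_j+g^c)\bmod 2,& G^m_j=1,\end{cases}\qquad Z=(X,G^m,D).$$

These are all observed. The mother's heterozygous SNPs fall into two groups,

$$\mathcal J_s=\{j:G^m_j=1,\ D_j=s\},\qquad s=0,1,$$

and the target belongs to $\mathcal J_0$. Let $B_s=(P_j)_{j\in\mathcal J_s}$.

**Theorem 1.** *The following hold among families with $g^m=1$.*

*(i) The map $(X,T,N,P)\mapsto(Z,B_0,B_1,S)$ is one-to-one, and for each $Z$ all values of $(B_0,B_1,S)$ are attainable. Exchanging $T$ and $N$ replaces $S$ by $1-S$ and fixes $(Z,B_0,B_1)$. Observing $(X,G^m,G^c)$ is equivalent to observing $(Z,S,B_S)$.*

*(ii) Condition (1) holds if and only if $S$ is a fair coin independent of $(Z,B_0,B_1)$. In that case,*

$$\pi(Z):=\mathrm{pr}(P_0=1\mid Z)=\mathrm{pr}(P_0=1\mid Z,S=1)=\mathrm{pr}(g^c=2\mid Z,S=0).$$

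*(iii) A distribution of $(X,G^m,G^c)$ on compatible genotypes arises from some $Q$ satisfying (1) if and only if $\mathrm{pr}(S=1\mid Z)=1/2$.*

For $K=0$, part (iii) is the constraint of Shi et al. (2008). For general $K$, the theorem says that meiosis hides the paternal allele completely at random, with probability one half, while always revealing $Z$. The unambiguous families are therefore labelled examples from which $\pi$ can be learned without phasing.

For a family with $g^m\ne1$, the allele $P_0=g^c-g^m/2$ is observed, and we set $Z=(X,g^m,P_0)$. For every family, let $V=(Y,Z,g^c)$ and $A=1(g^m=g^c=1)$. All proofs are given in the appendices.

### 2.3 An efficient estimator based on a predictor of the paternal allele

Let $\omega(Z)\in[0,1]$ be any working guess of $\pi(Z)$. For $g^m=1$ and $p,s,y\in\{0,1\}$, put

$$k_p(s,y)=c_y\,\mathrm{pr}_\beta(Y=y\mid g^m=1,T_0=p\oplus s,P_0=p,X),\qquad \eta_y=\frac{\omega k_1(1,y)}{(1-\omega)k_0(1,y)+\omega k_1(1,y)}.$$

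Let $\sigma=(Y-r)d$ be the complete-data score. In unambiguous families, set $\bar P=P_0$ and $\bar\sigma=\sigma$. In ambiguous families, set

$$\bar P=\eta_Y,\qquad \bar\sigma=\eta_Y\,\sigma|_{T_0=0,P_0=1}+(1-\eta_Y)\,\sigma|_{T_0=1,P_0=0}.$$

For a function $\chi(V)$, let $E_p\chi$ be its average over the four values of $(s,y)$ with weights proportional to $k_p(s,y)$. Here $Z$ is held fixed, $g^c=2p$ if $s=0$, and $g^c=1$ if $s=1$. When $g^m=1$, define

$$\mathcal R\chi=\chi-E_0\chi-\frac{E_1\chi-E_0\chi}{E_1\bar P-E_0\bar P}\,(\bar P-E_0\bar P).\tag{4}$$

When $g^m\neq1$, define

$$\mathcal R\chi=\chi-r^*\chi|_{Y=1}-(1-r^*)\chi|_{Y=0},\qquad r^*=\mathrm{expit}\{\beta^\top d+\log(c_1/c_0)\}.$$

Our estimating functions are

$$\psi_0=(1-A)(Y-r^*)d,\qquad \psi_1=\begin{pmatrix}\psi_\sigma\\ \psi_Y\end{pmatrix}=\begin{pmatrix}\mathcal R\bar\sigma\\ \mathcal RY\end{pmatrix}.$$

Let $\tilde\beta$ solve $\hat E\psi_0=0$. This is logistic regression on the unambiguous families, the logistic counterpart of the method of Yang and Lin (2013). Evaluating everything at $\tilde\beta$, put

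$$\hat\Gamma_k=-\hat E\,\partial\psi_k/\partial\beta^\top,\qquad\hat\phi=\hat\Gamma_0^{-1}\psi_0,\qquad\hat\xi=\psi_1-\hat\Gamma_1\hat\phi.$$

Let $\hat\phi^\circ$ and $\hat\xi^\circ$ be these vectors centred at their sample means, separately in cases and controls. The proposed estimator and its variance estimator are

$$\hat\beta=\tilde\beta-\hat\Lambda\,\hat E\psi_1(\tilde\beta),\qquad \hat\Sigma=\hat E(\hat\phi^\circ-\hat\Lambda\hat\xi^\circ)^{\otimes2},\tag{5}$$

where

$$\hat\Lambda=\hat E(\hat\phi^\circ\hat\xi^{\circ\top})\{\hat E(\hat\xi^{\circ})^{\otimes2}+n^{-1/4}I\}^{-1}.$$

We use three regularity conditions.

- **(C1)** $|\beta|\le C_0$, and $|d|\le C_0$ for all values of its arguments.
- **(C2)** $E\{(1-A)dd^\top\}\ge C_0^{-1}I$.
- **(C3)** The prevalence $f$ and the fraction $a_1\in(0,1)$ do not change with $n$.

Below, $C$ denotes a positive constant that depends only on $(C_0,a_1,f,q)$. In particular, it does not depend on $K$, $Q$ or $\omega$.

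**Lemma 1.** *Under (C1), $\psi_0$, $\psi_1$ and their first two derivatives in $\beta$ are bounded by $C$, and $\psi_1$ is $C$-Lipschitz in the value $\omega(Z)$. For every $(\beta,Q)\in\mathcal M$, every $\omega$, and $k=0,1$,*

$$E^*(\psi_k\mid Z,P_0)=0,\qquad \Gamma_k:=-E^*(\partial\psi_k/\partial\beta^\top)=E^*(\psi_k\sigma^\top).$$

Taking $\omega=\pi$ and the true $\beta$, define

$$F=E^*\psi_\sigma^{\otimes2},\qquad m=E^*(\psi_\sigma Y),\qquad\Delta=a_0a_1-E^*\psi_Y^2+m^\top F^{-1}m,$$

$$\Sigma_{\rm eff}=F^{-1}-F^{-1}mm^\top F^{-1}/\Delta.\tag{6}$$

The proof shows that $F$ is invertible and $\Delta>0$. Let $\Sigma_{\log}=E^*(\Gamma_0^{-1}\psi_0^\circ)^{\otimes2}$, which is the asymptotic variance of $\tilde\beta$, and let $\|\omega-\pi\|^2=E\{1(g^m=1)(\omega-\pi)^2\}$.

**Theorem 2.** *Assume (C1)-(C3).*

*(i) Let $K$, $(\beta,Q)\in\mathcal M$ and the non-random function $\omega$ change with $n$ in any way. There are functions $\phi_n(V)$ with $E(\phi_n\mid Y)=0$ and variance $\Sigma_n=E^*\phi_n^{\otimes2}$ such that*

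$$\hat\beta-\beta=\hat E\phi_n+o_p(n^{-1/2}),\qquad\hat\Sigma-\Sigma_n=o_p(1).$$

*For every unit vector $\gamma$ with first entry zero,*

$$n^{1/2}\gamma^\top(\hat\beta-\beta)/(\gamma^\top\hat\Sigma\gamma)^{1/2}\to\mathcal N(0,1)\quad\text{in distribution}.$$

*(ii) We have $\Sigma_{\rm eff}\le\Sigma_n\le\Sigma_{\log}$ and*

$$\Sigma_n\le\Sigma_{\rm eff}+C\left(\|\omega-\pi\|^2+n^{-1/4}\right)I.$$

*(iii) At every fixed $(\beta,Q)\in\mathcal M$, $\Sigma_{\rm eff}$ is the efficiency bound for the full data $(Y,X,G^m,G^c)$. That is, the limit law of every regular estimator is a convolution of $\mathcal N(0,\Sigma_{\rm eff})$ with some distribution. Moreover, for every subconvex loss, the local asymptotic minimax risk is at least the risk of $\mathcal N(0,\Sigma_{\rm eff})$.*

*(iv) For each $K\le\infty$, there is a rule that fits $\omega$ on $o(n)$ held-out families such that, at every fixed $(\beta,Q)\in\mathcal M$, the estimator computed from the remaining families is regular and $n^{1/2}(\hat\beta-\beta)\to\mathcal N(0,\Sigma_{\rm eff})$.*

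**Remark 1.** Condition (C2) only asks that logistic regression on the unambiguous families be feasible. There is no smoothness, sparsity or positivity condition on $Q$. By conditioning, parts (i) and (ii) also cover any $\omega$ fitted on independent data. A poor predictor thus affects neither coverage nor the guarantee of doing at least as well as $\tilde\beta$.

**Remark 2.** The estimator ignores $B_1$, which is observed in ambiguous families and may be associated with $P_0$. Part (iii) shows that nothing is lost. The reason is that $B_1$ and $P_0$ are never observed together, so their dependence can absorb any information that $B_1$ appears to carry.

**Remark 3.** That a linear nuisance parameter need only be estimated consistently goes back to Bickel (1982). Our use of the known prevalence as an extra moment follows Imbens (1992). The new ingredients are the reduction of an exponentially large nuisance parameter to the single regression $\pi$, and the proof that this reduction is lossless at every distribution.

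### 2.4 Exact inference under unmeasured confounding

Model (2) requires confounders to be included in $X$. Some such assumption is unavoidable for mother-child pairs, since a hidden confounder equal to $P_0$ cannot be distinguished from an effect of the paternal allele. No such assumption is needed for the maternal allele.

Consider $n$ families with $g^m=1$, and let the phenotype $Y$ be of any type. Let $H_0$ state that $S_1,\dots,S_n$ are independent fair coins given all the $(Y_u,Z_u,B_{0u},B_{1u})$. By Theorem 1, $H_0$ holds when neither the phenotype nor the sampling depends on which maternal haplotype was transmitted. Call a test a *coin test* if it depends only on the $(Y_u,Z_u,S_u)$ and has level $\alpha$ under fair flips of the $S_u$, for all fixed values of the $(Y_u,Z_u)$.

For estimation, let $U$ be an unobserved confounder such that (1) holds with $(U,X)$ in place of $X$. Replace (2) by

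$$\mathrm{pr}(Y=1\mid U,X,T,N,P)=\Phi\exp(\beta_mT_0),\tag{7}$$

where $\Phi$ is any function of $(U,X,T,N,P)$ that is symmetric in $T$ and $N$. Put

$$\psi_2(x)=1(g^c=1)-e^{x}1(g^c=0)-e^{-x}1(g^c=2).$$

For a fixed $\omega(Z)\in[0,1]$, let $\mathcal C$ be the set of $x$ satisfying

$$\max\left[\,|\hat E\psi_2(x)|,\ |\hat E\{\omega\psi_2(x)\}|\,\right]\le(1+e^{|x|})\{\log(4/\alpha)/(2n)\}^{1/2}.$$

**Theorem 3.** *(i) Every coin test has level $\alpha$ under $H_0$. Conversely, given any level-$\alpha$ test of $H_0$ based on the unphased data, and any alternative with independent families, some coin test has the same power.*

*(ii) Under (7), let the families be independent draws from the cases with $g^m=1$. Then $\mathrm{pr}(\beta_m\in\mathcal C)\ge1-\alpha$ for every $n$. If $\omega(Z)$ and $P_0$ have nonzero covariance in these families, then the points of $\mathcal C$ in any fixed bounded interval all lie within $O_p(n^{-1/2})$ of $\beta_m$.*

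Now suppose that the risk is $\Phi\exp(\beta_mT_0+\beta_pP_0)$, where $\Phi$ depends arbitrarily on both parents' genomes and on confounders. Part (ii) applies to $\beta_m$ in case-mother pairs and, by symmetry, to $\beta_p$ in case-father pairs. Combining the two sets gives a confidence set of level $1-2\alpha$ for $\beta_{im}=(\beta_m-\beta_p)/2$. It requires no complete trio, no controls and no phasing.

### 2.5 Implementation of the proposed method

The procedure of Section 2.3 has four steps.

1. Compute $Z$ for each family, which takes $O(K)$ operations.
2. On held-out or external families with $g^m=1$ and $S=0$, regress $1(g^c=2)$ on $Z$ by any method, using weights $1/c_Y$ for case-control data. Call the fit $\omega$. A haplotype model fitted to a reference panel may be used instead.
3. Obtain $\tilde\beta$ by logistic regression on the unambiguous families, with offset $\log(c_1/c_0)$.
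4. Compute (5), and base Wald intervals on $\hat\Sigma/n$.

No step enumerates haplotypes.

## 3 Efficiency Comparisons

### 3.1 The impact of adjacent SNPs

Let $\Sigma_{\rm com}$ be the efficiency bound when $P_0$ is recorded in every family, and let $\bar\tau=E\{1(g^m=1)\pi(1-\pi)\}$. An adjacent SNP is in *complete linkage disequilibrium* with the target if at most three of their four two-locus haplotypes occur. This is the four-gamete condition of Hudson and Kaplan (1985).

**Theorem 4.** *Assume (C1)-(C3).*

*(i) Adding SNPs never increases $\Sigma_{\rm eff}$, and $\Sigma_{\rm com}\le\Sigma_{\rm eff}\le\Sigma_{\rm com}+C\bar\tau I$.*

*(ii) If every adjacent SNP is in complete linkage disequilibrium with the target, then*

$$\bar\tau\le\tfrac14\,\mathrm{pr}(g^m=1,\ P\in\{T,N\}),$$

*and $\mathrm{pr}(P_0=1\mid X,G^m,G^c)=\pi(Z)$ in ambiguous families.*

In such a region, $Z$ predicts the origin as well as the full genotypes do under the true haplotype distribution. The loss relative to known origin vanishes as haplotypes become diverse.

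### 3.2 Comparison with existing methods

Consider (3) without covariates and with all log odds ratios zero. Let $T_0,N_0,P_0$ be independent Bernoulli($\theta$), and let $R^2$ be the fraction of the variance of $P_0$ explained by $Z$ when $g^m=1$. Put

$$v=\theta(1-\theta),\qquad w=2v(1-R^2),\qquad\rho=(a_1-f)^2/(a_0a_1).$$

The entries of $\Sigma_{\rm eff}$ and $\Sigma_{\log}$ for $\beta_{im}$ are, respectively,

$$\frac{3+\rho(1-2w)}{2a_0a_1v\{2-3w+\rho(1-2w)(2-w)\}}\qquad\text{and}\qquad\frac{1+5v}{4a_0a_1v^2(2-5v)}.\tag{8}$$

Table 1 evaluates these formulas.

**Table 1.** Asymptotic standard errors for $\beta_{im}$ ($n_0=n_1=200$, $f=0.01$). The last four columns refer to the proposed estimator.

| $\theta$ | Ambiguous pairs discarded | $R^2=0$ | $R^2=0.5$ | $R^2=0.9$ | $R^2=1$ |
|---|---|---|---|---|---|
| 0.1 | 0.537 | 0.279 | 0.255 | 0.240 | 0.237 |
| 0.3 | 0.350 | 0.276 | 0.189 | 0.160 | 0.155 |
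| 0.5 | 0.346 | 0.346 | 0.182 | 0.148 | 0.142 |

With $R^2=0.9$, the variance is about one fifth of that obtained by discarding ambiguous pairs. The last column is also the bound in the model of Tian et al. (2022) with all haplotypes observed (Appendix F). At this null, therefore, dropping the population assumptions costs nothing once the markers resolve the origin.

## 4 Discussion

Efficient inference on parental origin effects from mother-child pairs requires neither a population model nor a small number of markers. The markers matter only through one binary regression, for which the unambiguous families supply the labels. Genotypes of fathers or siblings can be appended to $X$ to improve that regression, since they preserve (1).

The results have several limits. Theorem 2 needs a correct penetrance model and a known prevalence. Genotyping error and transmission distortion are not covered. The lower bound concerns $\mathcal M$, so correct additional assumptions, such as gene-environment independence, can lower it. It concerns estimation, and does not exclude tests of $\beta_{im}=0$ that gain power against particular alternatives by using $B_1$. Its proof also uses the fact that $Y$ is binary, and the bound for quantitative traits remains open. Finally, Section 3 reports asymptotic calculations; we have not run simulations or analysed data.

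## Supplementary material

### Appendix A. Proof of Theorem 1

If $G^m_j\neq1$, then $T_j=N_j=G^m_j/2$ and $D_j=P_j$. If $G^m_j=1$, then $N_j=1-T_j$, and $G^c_j$ has parity $T_j\oplus P_j$. Hence, at the mother's heterozygous SNPs,

$$S=T_0\oplus P_0,\qquad D_j=T_j\oplus P_j\oplus S.$$

Exchanging $T$ and $N$ flips all these $T_j$. It therefore flips $S$ and fixes $D$, $B_0$ and $B_1$.

Given any $(Z,B_0,B_1,S)$, we read $P$ from $(D,B_0,B_1)$ and recover $T_j=P_j\oplus D_j\oplus S$ at the heterozygous SNPs. This inverts the map. Also, $G^c_j=2P_j$ on $\mathcal J_S$ and $G^c_j=1$ on $\mathcal J_{1-S}$, so the genotypes reveal exactly $(Z,S,B_S)$. This proves (i).

Part (ii) follows because $P_0$ is a coordinate of $B_0$, and $g^c=2P_0$ when $S=0$. Necessity in (iii) follows from (ii).

For sufficiency, draw $Z$ from its given distribution. For $s=0,1$, independently draw $B_s$ from the given distribution of $B_S$ conditional on $Z$ and $S=s$. Then toss a fair coin $S$. By (i) and (ii), this defines a $Q$ that satisfies (1) and has the required observed distribution. ∎

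### Appendix B. Proof of Lemma 1

By (C1), $C^{-1}\le k_p(s,y)\le C$. All our functions are smooth in $\beta$ and $\omega\in[0,1]$ with bounded derivatives, provided that the denominator in (4) is bounded away from zero.

To check this, fix $Z$ and $\omega\in(0,1)$. Give $(P_0,S,Y)=(p,s,y)$ probability proportional to $\omega^p(1-\omega)^{1-p}k_p(s,y)$. Under this law, $\bar P$ is the conditional mean of $P_0$ given $(Y,g^c)$. Let $\omega^*$ be the mean of $P_0$. Since $\bar P=P_0$ when $S=0$,

$$\omega^*(1-\omega^*)(E_1\bar P-E_0\bar P)=\mathrm{cov}(\bar P,P_0)=\mathrm{var}(\bar P)\ge\omega^*(1-\omega^*)\min_pE_p(1-S).$$

The denominator is thus at least $\min(c_0,c_1)/\{2\max(c_0,c_1)\}$. By continuity, the same holds for $\omega\in\{0,1\}$.

When $g^m=1$, Theorem 1(ii) gives $E^*(\chi\mid Z,P_0=p)=E_p\chi$, and (4) gives $E_0\mathcal R\chi=E_1\mathcal R\chi=0$. When $g^m\ne1$, we have $E^*(Y\mid Z)=r^*$, so $E^*(\mathcal R\chi\mid Z)=0$. For $\psi_0$, use

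$$c_1r(1-r^*)=c_0(1-r)r^*.$$

Thus $E_\beta\{c_Y\psi_k(\beta)\mid Z,P_0\}=0$ identically in $\beta$. The left side is a finite sum, and differentiating it gives the formula for $\Gamma_k$. ∎

### Appendix C. Proof of Theorem 2(i) and (ii)

Orthogonality refers to $E^*$, and $e_1$ is the first coordinate vector. Since $Y$ is part of $V$, conditional means given $V$ are the same under $E$ and $E^*$.

**Step 1: the efficient influence function.** In this step take $\omega=\pi$, so that $\bar P=E(P_0\mid V)$ and $\bar\sigma=E(\sigma\mid V)$. Let

$$\mathcal G=\{E(\delta\mid V):\delta=\delta(Z,P_0)\text{ bounded}\},\qquad \mathcal T=\{b^\top\bar\sigma+\chi:b\in\mathbb R^q,\ \chi\in\mathcal G\}.$$

By Lemma 1, $\psi_0$ and $\psi_1$ are orthogonal to $\mathcal G$, and this is true for any $\omega$. By (4), $Y-\psi_Y$ and the coordinates of $\bar\sigma-\psi_\sigma$ lie in $\mathcal G$. Consequently,

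$$m=E^*(\psi_\sigma\psi_Y),\qquad\Gamma_1=(F,m)^\top,\qquad\Gamma_0=E^*(\psi_0\psi_\sigma^\top).$$

Direct differentiation, with (C1) and (C2), gives

$$\Gamma_0=E^*\{(1-A)r^*(1-r^*)dd^\top\}\ge C^{-1}I.$$

The Cauchy-Schwarz inequality, applied to $\Gamma_0=E^*(\psi_0\psi_\sigma^\top)$, then gives $F\ge C^{-1}I$.

The projection of $Y-a_1$ on $\mathcal T$ is

$$\varepsilon=(Y-a_1-\psi_Y)+m^\top F^{-1}\psi_\sigma,$$

and $E^*\varepsilon^2=\Delta$. The first coordinate $\bar\sigma_1$ lies in $\mathcal T$ and satisfies $|\bar\sigma_1|\le1$. Moreover,

$$E^*\{(Y-a_1)\bar\sigma_1\}=a_0a_1\{E(1-r\mid Y=1)+E(r\mid Y=0)\}\ge C^{-1}.\tag{9}$$

Hence $\Delta\ge C^{-1}$.

Define $M=(\Sigma_{\rm eff},\,F^{-1}m/\Delta)$ and

$$\phi_{\rm eff}=F^{-1}\psi_\sigma-F^{-1}m\,\varepsilon/\Delta=M\psi_1-F^{-1}m\,(Y-a_1)/\Delta.$$

The matrix $M$ is bounded by $C$, and $M\Gamma_1=I$. The coordinates of $\phi_{\rm eff}$ lie in $\mathcal T$. Using $E^*\varepsilon=0$, $E^*(\varepsilon Y)=\Delta$ and $E^*(\psi_\sigma\varepsilon)=m$, we find

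$$E(\phi_{\rm eff}\mid Y)=0,\qquad\phi_{\rm eff}=(M\psi_1)^\circ,\qquad E^*\phi_{\rm eff}^{\otimes2}=\Sigma_{\rm eff}.$$

If $\ell=b^\top\bar\sigma+\chi\in\mathcal T$ is orthogonal to $Y-a_1$, then

$$E^*(\phi_{\rm eff}\,\ell)=M\Gamma_1b=b.\tag{10}$$

Let $\gamma$ be a unit vector with first entry zero. By (9), there is $x$ with $|x|\le C$ such that $(\gamma+xe_1)^\top\bar\sigma$ is orthogonal to $Y-a_1$. Multiplying (10) by $\gamma^\top$ and applying the Cauchy-Schwarz inequality gives

$$\gamma^\top\Sigma_{\rm eff}\gamma\ge C^{-1}.\tag{11}$$

**Step 2: variance bounds.** Now let $\omega$ be arbitrary, and mark quantities from Step 1 by a superscript $\pi$. Put

$$\phi=\Gamma_0^{-1}\psi_0,\qquad\xi=\psi_1-\Gamma_1\phi,\qquad W(\Lambda)=E^*(\phi^\circ-\Lambda\xi^\circ)^{\otimes2}.$$

By Lemma 1, $\chi_\Lambda=\phi-\Lambda\xi-M\psi_1^\pi$ is orthogonal to $\mathcal G$, and $E^*(\chi_\Lambda\sigma^\top)=I-0-I=0$. It is therefore orthogonal to $\mathcal T$, and in particular to $\phi_{\rm eff}$. Since $E(\phi_{\rm eff}\mid Y)=0$, so is $\chi_\Lambda^\circ$. Hence

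$$W(\Lambda)=\Sigma_{\rm eff}+E^*(\chi_\Lambda^\circ)^{\otimes2}.\tag{12}$$

For $\Lambda=-M$, we have $\chi_\Lambda=M(\psi_1-\psi_1^\pi)+M(\Gamma_1^\pi-\Gamma_1)\phi$. The Lipschitz property and the formula $\Gamma_1=E^*(\psi_1\sigma^\top)$ give

$$W(-M)\le\Sigma_{\rm eff}+C\|\omega-\pi\|^2I.\tag{13}$$

Let $\lambda=n^{-1/4}$ and

$$\Lambda_n=E^*(\phi^\circ\xi^{\circ\top})\{E^*(\xi^\circ)^{\otimes2}+\lambda I\}^{-1},\qquad\phi_n=\phi^\circ-\Lambda_n\xi^\circ.$$

Completing the square shows that $\Lambda_n$ minimizes $W(\Lambda)+\lambda\Lambda\Lambda^\top$ in the matrix order. Comparison with $\Lambda=0$ gives $\Sigma_n\le\Sigma_{\log}$ and $|\Lambda_n|\le C\lambda^{-1/2}$. Comparison with $\Lambda=-M$, together with (12) and (13), gives the rest of (ii).

**Step 3: expansion.** For bounded $\chi$, we have $\hat E\chi=E^*\chi+O_p(n^{-1/2})$, uniformly over all distributions. The logistic log-likelihood is concave, its third derivatives are bounded, and $\Gamma_0\ge C^{-1}I$. So $\tilde\beta$ exists with probability tending to one, and Taylor expansion gives

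$$\tilde\beta-\beta=\hat E\phi+O_p(n^{-1}),\qquad\hat E\psi_1(\tilde\beta)=\hat E\xi+O_p(n^{-1}).$$

Similarly, $\hat\phi^\circ-\phi^\circ$ and $\hat\xi^\circ-\xi^\circ$ are $O_p(n^{-1/2})$ uniformly over families. The sample moments in $\hat\Lambda$ therefore have errors $O_p(n^{-1/2})$. Subtracting the linear equations that define $\hat\Lambda$ and $\Lambda_n$ yields

$$|\hat\Lambda-\Lambda_n|=O_p\{\lambda^{-1}n^{-1/2}(1+|\Lambda_n|)\}=O_p(n^{-1/8}).$$

Since $E^*\phi=0$ and $E^*\xi=0$, and the group sizes are fixed, $\hat E\phi=\hat E\phi^\circ$ and $\hat E\xi=\hat E\xi^\circ$. Thus

$$\hat\beta-\beta=\hat E\phi_n+O_p(n^{-5/8}).$$

We have $|\phi_n|\le Cn^{1/8}$ and $\Sigma_n\le CI$. By Chebyshev's inequality, $\hat E\phi_n^{\otimes2}-\Sigma_n=o_p(1)$. Also, $\hat\phi^\circ-\hat\Lambda\hat\xi^\circ-\phi_n=o_p(1)$ uniformly over families, so $\hat\Sigma-\Sigma_n=o_p(1)$. Finally, (11), (12) and the bound on $|\phi_n|$ verify the Lindeberg condition for $\gamma^\top\phi_n$. This proves (i). ∎

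### Appendix D. Proof of Theorem 2(iii) and (iv)

We use the following result (van der Vaart, 1998, Theorems 25.20 and 25.21). For independent and identically distributed data, suppose that the scores of a family of one-sided paths form a convex cone. Suppose also that the parameter has a gradient, with variance $\Sigma$, whose coordinates lie in the closed linear span of that cone. Then the convolution and local asymptotic minimax bounds hold with $\mathcal N(0,\Sigma)$.

Here $\beta$ is a function of the observed distribution, because it uniquely maximizes the expected logistic log-likelihood of the unambiguous families. Take $\omega=\pi$ and write $\tau=\pi(1-\pi)$.

**Step 1: choice of $Q$.** On $g^m=1$, let $\nu_p$ be the law of $B_1$ given $Z$ and $P_0=p$. For $x\in[0,1]$, put $\nu(x)=(1-x)\nu_0+x\nu_1$. In an ambiguous family, the law of $B_1$ given $V$ is $\nu(\eta_Y)$.

Two changes to $Q$ leave the observed distribution unchanged and preserve (1). First, make $B_0$ and $B_1$ independent given $(Z,P_0)$. Second, on the set $\mathcal Z_0=\{\eta_0=\eta_1\}$, replace both $\nu_0$ and $\nu_1$ by $\nu(\eta_0)$. This set includes all $Z$ with $\tau=0$. We make both changes.

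When $A=1$ and $Z\notin\mathcal Z_0$, let

$$h=\frac{d(\nu_1-\nu_0)}{d\nu(\eta_Y)}(B_1),$$

and otherwise let $h=0$. Then $E(h\mid V)=0$. Also $|\tau h|\le C$, because $|h|\le1/\min(\eta_Y,1-\eta_Y)$ wherever $h\ne0$.

**Step 2: paths.** Choose $\ell=b^\top\bar\sigma+E(\delta\mid V)\in\mathcal T$ with $E(\ell\mid Y)=0$, and choose bounded functions $\zeta_0(Z),\zeta_1(Z)\ge0$. For small $t\ge0$, make the following changes, keeping all other conditional laws fixed.

- Multiply the law of $(Z,P_0)$ by $1+t\delta$. This is allowed because $E\delta=E\ell=0$.
- Replace $\nu_0$ by $\nu(t\tau\zeta_0)$, and $\nu_1$ by $\nu(1-t\tau\zeta_1)$.
- Replace $\beta$ by $\beta+tb+x_te_1$, with $x_t$ chosen to keep the prevalence equal to $f$.

Without $x_t$, the derivative of the prevalence at $t=0$ would be $E(Y\ell)=0$. Its derivative in the intercept is positive. The implicit function theorem therefore gives a smooth $x_t=O(t^2)$. On $g^m=1$, the variable $S$ remains a fair coin independent of $(Z,B_0,B_1)$. On $g^m\neq1$, the factor $1+t\delta$ is symmetric in $T$ and $N$. So the path stays in $\mathcal M$.

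The likelihood ratio for $V$ is $1+t\ell+O(t^2)$, uniformly in the data. The logit of $\eta_y$ moves smoothly in $t$ with bounded derivatives, and $\eta_y(1-\eta_y)\le C\tau$. Hence

$$\eta_{y,t}=\eta_y+t\tau\kappa_y+O(t^2\tau),$$

where $\kappa_y(Z)$ is bounded and linear in $(b,\delta)$.

In unambiguous families, the law of the remaining data given $V$ does not change. In ambiguous families, it becomes $\nu(\eta')$, where

$$\eta'=(1-\eta_{Y,t})\,t\tau\zeta_0+\eta_{Y,t}(1-t\tau\zeta_1),$$

and this has likelihood ratio $1+(\eta'-\eta_Y)h$. The full likelihood ratio is therefore $1+tL+O(t^2)$ uniformly, with

$$L=\ell+\tau h\{\kappa_Y+(1-\eta_Y)\zeta_0-\eta_Y\zeta_1\}.\tag{14}$$

Since the prevalence is constant, the same ratio applies within cases and within controls. The path is thus differentiable in quadratic mean with score $L$, and these scores form a convex cone.

**Step 3: the gradient.** By (10) and $E(h\mid V)=0$, we have $E^*(\phi_{\rm eff}L)=b$. So $\phi_{\rm eff}$ is a gradient of $\beta$.

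The linear span of the cone contains (14) for bounded $\zeta_0,\zeta_1$ of either sign. Off $\mathcal Z_0$, the two equations

$$(1-\eta_y)\zeta_0-\eta_y\zeta_1=-\kappa_y,\qquad y=0,1,$$

have determinant $\eta_0-\eta_1\ne0$. Use their solution where $|\zeta_0|+|\zeta_1|\le i$, and use zero elsewhere. As $i\to\infty$, $L\to\ell$ by dominated convergence. So every such $\ell$, and in particular every coordinate of $\phi_{\rm eff}$, lies in the closed span.

By (C3), $a_1$ is rational. The data can thus be arranged in independent and identically distributed blocks of some fixed size $n_*$, each containing $a_1n_*$ cases. A block has score $\sum L$ and gradient $n_*^{-1}\sum\phi_{\rm eff}$, whose variance is $\Sigma_{\rm eff}/n_*$. The cited result, applied to the $n/n_*$ blocks, proves (iii).

**Step 4: a consistent predictor.** Hold out $n'$ families with case fraction $a_1$, where $n'\to\infty$ and $n'=o(n)$. Take increasing finite partitions of the range of $Z$ that generate its Borel sets, refined slowly enough that the number of cells is $I_n=o(n')$.

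For cell $i$, let $\alpha_i$ and $\alpha_i'$ be the population probabilities of falling in the cell with $g^m=1$ and with, respectively, $S=0$ and $g^c=2$. Estimate them by held-out averages with weights $1/c_Y$. These estimates are unbiased and have variance at most $C\alpha_i/n'$. On the cell, set $\omega=\hat\alpha_i'/\hat\alpha_i$, with $0/0=0$. Then

$$\sum_i\alpha_i\left|\omega_i-\alpha_i'/\alpha_i\right|\le\sum_i\left(|\hat\alpha_i-\alpha_i|+|\hat\alpha_i'-\alpha_i'|\right)=O_p\{(I_n/n')^{1/2}\}.$$

By Theorem 1(ii), $2\alpha_i$ is the probability of the cell with $g^m=1$, and $\alpha_i'/\alpha_i$ is the average of $\pi$ over it. These averages converge to $\pi$ by the martingale convergence theorem. Hence $\|\omega-\pi\|=o_p(1)$.

Now condition on the held-out families. Part (ii) and (12) give $E^*|\phi_n-\phi_{\rm eff}|^2=o_p(1)$, so part (i) gives

$$\hat\beta-\beta=\hat E\phi_{\rm eff}+o_p(n^{-1/2}).$$

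Asymptotic normality follows. Regularity follows from Le Cam's third lemma, since $\phi_{\rm eff}$ is a gradient. ∎

### Appendix E. Proof of Theorem 3

(i) The first claim follows by conditioning on the $(Y_u,Z_u)$.

For the converse, let $\chi$ be the given test. Let $\Pi_u(\cdot\mid y,z,s)$ be the law of $B_S$ in family $u$ under the alternative, given $(Y_u,Z_u,S_u)=(y,z,s)$. Averaging $\chi$ over these laws gives a test $\bar\chi$ that depends only on the $(Y_u,Z_u,S_u)$ and has the same power.

Fix all the $(y_u,z_u)$. Independently draw $B_{0u}\sim\Pi_u(\cdot\mid y_u,z_u,0)$, $B_{1u}\sim\Pi_u(\cdot\mid y_u,z_u,1)$, and fair coins $S_u$. This distribution belongs to $H_0$. Under it, the mean of $\chi$ equals the average of $\bar\chi$ over the $2^n$ coin values. That average is therefore at most $\alpha$, so $\bar\chi$ is a coin test.

(ii) By Theorem 1, $\Phi$ is a function of $(U,Z,B_0,B_1)$, and $T_0=P_0\oplus S$ is a fair coin given these variables. Among cases, therefore, $T_0=1$ with conditional probability $\mathrm{expit}(\beta_m)$. Taking all expectations among cases with $g^m=1$, we get

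$$E\{\psi_2(x)\mid Z,P_0\}=\frac{e^{\beta_m}-e^x}{1+e^{\beta_m}}\,O_x,\qquad O_x=1-(1+e^{-x})P_0.$$

This vanishes at $x=\beta_m$. Given $(Z,P_0)$, the variable $\psi_2(x)$ takes two values at most $1+e^{|x|}$ apart. Hoeffding's (1963) inequality shows that each of the two averages exceeds its threshold at $x=\beta_m$ with probability at most $\alpha/2$.

Next,

$$E(\omega O_x)-E\omega\,EO_x=-(1+e^{-x})\,\mathrm{cov}(\omega,P_0),$$

so $\max\{|EO_x|,|E(\omega O_x)|\}\ge|\mathrm{cov}(\omega,P_0)|/2$. On a bounded interval, the larger of $|E\psi_2(x)|$ and $|E\{\omega\psi_2(x)\}|$ is thus at least a positive multiple of $|x-\beta_m|$. Each sample average is a combination of three fixed averages with bounded coefficients, so its error is $O_p(n^{-1/2})$ uniformly in $x$. The claim follows. ∎

### Appendix F. Proofs for Section 3

**Proof of Theorem 4(i).** Let $\Sigma(\omega)$ be the minimum of $W(\Lambda)$ over $\Lambda$, which least squares attains. By (12) and (13),

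$$\Sigma_{\rm eff}\le\Sigma(\omega)\le\Sigma_{\rm eff}+C\|\omega-\pi\|^2I.$$

When SNPs are added, the old $Z$ is part of the new one. Taking $\omega$ equal to the old $\pi$ makes $\Sigma(\omega)$ equal to the old bound, which proves monotonicity.

Next append $P_0$ to $X$. This preserves (1), and the paths of Appendix D keep the new covariate equal to $P_0$. The bound becomes $\Sigma_{\rm com}$, and the true predictor becomes $P_0$. Taking $\omega$ equal to the old $\pi$ gives the result, since $E\{1(g^m=1)(\pi-P_0)^2\}=\bar\tau$.

**Proof of Theorem 4(ii).** Let $g^m=1$. Call SNP $j$ *informative* if $(P_0,P_j)$ differs from both $(T_0,T_j)$ and $(N_0,N_j)$. This happens exactly when $G^m_j\ne1$ and $D_j\ne G^m_j/2$, or when $G^m_j=1$ and $D_j=1$. It can therefore be read from $Z$.

At an informative SNP, the family carries three distinct two-locus haplotypes, so the fourth is the one absent from the population. Since $T_0\ne N_0$, the absent haplotype has target allele $1-P_0$. Thus $Z$ determines $P_0$, and $\pi\in\{0,1\}$.

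If no SNP is informative, then $P\in\{T,N\}$ and $\mathcal J_1$ is empty. The bound on $\bar\tau$ follows from $\pi(1-\pi)\le1/4$. In either case, $\mathrm{pr}(P_0=1\mid Z,B_1)=\pi(Z)$, and Theorem 1 gives the last claim. ∎

**Derivation of (8).** Reparametrize with $d=(1,g^m,T_0,P_0)^\top$, so that the last two coefficients are $\beta_m$ and $\beta_p$, and $\beta_{im}=(\beta_m-\beta_p)/2$. At the null, $Y$ is independent of the genotypes. With $\bar d=E(d\mid V)$,

$$\psi_\sigma=(Y-a_1)\bar d+(a_1-f)\mathcal R\bar d.$$

Only the $T_0$ coordinate of $\mathcal R\bar d$ is nonzero. It equals $1(g^m=1)(1/2-\pi)(2S-1)$, whose mean square is $v/2-\bar\tau$, and $\bar\tau=vw$. Also,

$$\mathrm{var}(\bar d)=\mathrm{var}(d)-(\bar\tau/2)\{(0,0,1,-1)^\top\}^{\otimes2}.$$

Since $m=Fe_1$, the second term of (6) affects only the intercept. Eliminating the intercept and $\beta_{g^m}$ from $F$ leaves

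$$\frac{a_0a_1v}{2}\begin{pmatrix}1-w+\rho(1-2w)&w\\ w&2-w\end{pmatrix}.$$

Unambiguous families with $g^m=0,1,2$ have probabilities $(1-\theta)^2$, $v$ and $\theta^2$. In each group $P_0$ is Bernoulli($\theta$), and $T_0-g^m/2=(P_0-1/2)1(g^m=1)$. The same elimination in $\Gamma_0$ leaves

$$a_0a_1\begin{pmatrix}2v^2(1-v)/(1+2v)&v^2\\ v^2&v(1-v)\end{pmatrix}.$$

Centring by $Y$ again affects only the intercept. Inverting the two matrices gives (8).

Finally, when $R^2=1$,

$$\psi_\sigma=\sigma-(a_1-f)(1,g^m,g^m/2,P_0)^\top.$$

Each non-intercept coordinate of $\phi_{\rm eff}$ is then the score of a path whose nuisance direction is a linear combination of $1$, $g^m$ and $P_0$. The model of Tian et al. (2022) contains such paths. It leaves the law of $g^m$ free, and tilting its haplotype frequencies by the target allele changes only the paternal haplotype given $g^m$. As that model is contained in $\mathcal M$, its bound with observed haplotypes equals the first formula in (8) at $w=0$. ∎
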